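\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\RR{{\mathcal R}}
\def\GG{{\mathcal G}}
\def\NN{{\mathcal N}}
\def\II{{\mathcal I}}
\def\cc{{\mathbf c}}

\begin{document}
\title{On the Chern ratios of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hunt \cite{Hu89} raised the problem of locating the Chern ratios $[c_1^3:c_1c_2:c_3]$ of smooth projective threefolds with ample canonical class. Let $\L$ be the set of their limits as the volume tends to infinity. The Chern slopes of minimal surfaces of general type accumulate on an interval. For threefolds we prove that:
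\begin{itemize}
\item[(a)] In the half-plane $c_1^3/c_1c_2<7/80$, the set $\L$ is the union of three explicit segments.
\item[(b)] One of these segments is a connected component of $\L$. So $\L$ is neither connected nor convex.
\item[(c)] The point of the ball quotients lies in the closure of an open subset of $\L$, over which all large admissible triples are Chern numbers.
\end{itemize}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}

We work over $\C$. Let $X$ be a smooth projective threefold with $K_X$ ample. We write $\chi=\chi(\omega_X)$, and $e$ for the topological Euler characteristic, so that $c_1^3=-K_X^3$, $c_1c_2=-24\chi$ and $c_3=e$. By Yau \cite{Ya77} we have $0<K_X^3\le 64\chi$. Set
$$\cc(X):=(K_X^3,\chi,-e)\qquad\text{and}\qquad \rho(X):=\Big(\frac{K_X^3}{\chi},\frac{-e}{\chi}\Big)=24\Big(\frac{c_1^3}{c_1c_2},\frac{c_3}{c_1c_2}\Big).$$
The numbers $K_X^3$ and $e$ are even, by Riemann--Roch and Poincar\'e duality. We call the elements of $\Lambda:=2\Z\times\Z\times2\Z$ \textit{admissible triples}. Ball quotients have $\rho=(64,4)$.

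The \textit{limit set} $\L\subset\R^2$ consists of all limits of sequences $\rho(X_n)$ with $\chi(\omega_{X_n})\to\infty$. Chang and Lopez \cite[Cor.~1.3]{CL01} showed that the points $\rho(X)$ form a bounded set. So $\L$ is compact, and it contains all their accumulation points.

For minimal surfaces of general type, Sommese \cite{So84} realized every rational number in $[1/5,3]$ as $c_1^2/c_2$. Hunt \cite{Hu89} began the search for the corresponding plane region in dimension three. Parts of it were filled in \cite{Hu89,Liu97}, and it has been studied through complete intersections \cite{SXZ14} and root covers \cite{To23}. The optimal region is unknown; see the introduction of \cite{To23}. Sommese's theorem suggests a first question: is $\L$ convex, or at least connected? In this paper we answer it in the negative.

The reason is that small slope forces an equation on $c_3$. The following is proved in Section \ref{s3}.

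\begin{theorem}\label{A}
Assume that $\chi\ge100$ and $K_X^3<\frac{21}{10}\chi-36$. Then one of the following holds:
$$3e=435K_X^3-940\chi,\qquad e=61K_X^3-206\chi,\qquad e=75K_X^3-248\chi.$$
\end{theorem}

These equations come from fibrations in surfaces with $(K^2,p_g)$ equal to $(1,2)$, $(1,1)$ and $(2,3)$ respectively. Fibrations of the first kind govern the threefolds near the Noether line; see \cite{Kob92,Ch04,CP23,CHPZ24}. Hu and Zhang \cite{HZ21} proved that relatively minimal fibrations in surfaces of general type have slope at least $4/3$, and at least $2$ unless the fiber is of type $(1,2)$. To separate a component of $\L$ we must go beyond slope $2$, which is done in Section \ref{s1}. We must also control every singular fiber, which is done in Section \ref{s2}.

In Section \ref{s4} we turn to the limit set (see Theorem \ref{disc} and Theorem \ref{solid}). Consider the closed segments
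$$\Sigma_1=\big[(\tfrac43,120),(2,\tfrac{70}3)\big],\quad \Sigma_2=\big[(2,84),(3,23)\big],\quad \Sigma_3=\big[(2,98),(3,23)\big].$$

\begin{theorem}\label{B}
Let $(s,t)$ be the coordinates of $\R^2$.
\begin{itemize}
\item[(a)] The sets $\L$ and $\Sigma_1\cup\Sigma_2\cup\Sigma_3$ agree in the half-plane $s<21/10$.
\item[(b)] The set $\L$ is disconnected, and $\Sigma_1$ is one of its components.
\item[(c)] There is an open set $U\subset\L$ whose closure contains $(64,4)$, and such that every rational point of $U$ equals $\rho(X)$ for some $X$.
\end{itemize}
\end{theorem}

We do not determine the whole of $\L$, and we do not claim that $21/10$ is optimal.

\section{A slope inequality for fibred threefolds}\label{s1}

By a \textit{fibration} we mean a morphism $f\colon X\to B$ with connected fibers, from a smooth projective threefold onto a smooth curve, such that $K_X$ is $f$-ample. Let $F$ be a general fiber. The \textit{type} of $f$ is $(K_F^2,p_g(F))$. We say that $f$ is \textit{special} if its type is $(1,2)$, $(1,1)$ or $(2,3)$.

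Put $\beta=g(B)-1$, $K_f=K_X-f^*K_B$, and $\chi_f=\deg f_*\omega_f-\deg R^1f_*\omega_f$. Then
\begin{equation}\label{rel}
K_X^3=K_f^3+6\beta K_F^2\qquad\text{and}\qquad\chi=\chi_f+\beta\chi(\O_F).
\end{equation}
The sheaves $R^if_*\omega_f$ are nef vector bundles \cite{Ko86}. In particular $\chi_f\le\deg f_*\omega_f$.

\begin{theorem}\label{slope}
If $f$ is not special, then $K_f^3\ge\frac{21}{10}\deg f_*\omega_f$.
\end{theorem}

We use the method of Xiao \cite{Xi87}, brought to threefolds by Ohno \cite{Oh92}. The gain over slope $2$ comes from the next lemma. Let $E=f_*\omega_f$, $k=K_F^2$ and $p=p_g(F)$. Let $\mu_1\ge\dots\ge\mu_p\ge0$ be the Harder--Narasimhan slopes of $E$, each repeated according to its rank.

\begin{lemma}\label{nef}
The divisor $K_f$ is nef. If $k\ge2$ and $p\ge1$, then $K_f-\frac{\mu_1}{2k+1}F$ is nef.
\end{lemma}

\begin{proof}
Let $\Delta\ge0$ be a $\Q$-divisor such that $(F,\Delta|_F)$ is log canonical and $K_f+\Delta$ is $f$-ample. For a log canonical pair fibred over a curve, the direct images of the sufficiently divisible multiples of the relative log canonical divisor are nef; see \cite[Thm.~4.13]{Ca04} and \cite[Thm.~1.1]{Fu17}. We apply this on a log resolution of $(X,\Delta)$, to the effective horizontal part of the boundary. For $m$ large and divisible, we find that $f_*\O_X(m(K_f+\Delta))$ has a nef subsheaf of full rank, and so it is nef. Its pull-back generates $\O_X(m(K_f+\Delta))$. Hence $K_f+\Delta$ is nef. The case $\Delta=0$ is the first claim.

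Let $k\ge2$, and let $C\subset F$ be an integral curve with $K_F\cdot C=\delta\ge1$. If $C$ has a point of multiplicity $m$, then adjunction and the index theorem give $m(m-1)\le2+\delta+\delta^2/2$, so $m\le2\delta$. Thus every member of $|K_F|$ has multiplicity at most $2k$ at every point.

Let $\mu<\mu_1$. There is a finite cover $B'\to B$, say of degree $n$, on which $E$ acquires a line subbundle of degree $n\mu'>n\mu$; see \cite[\S6.4]{La04}. It defines an effective divisor on $X\times_BB'$. Pushing forward and dividing by $n$, we get an effective $\Q$-divisor $D\equiv K_f-\mu'F$ such that $D|_F$ is an average of members of $|K_F|$. Then $D|_F/2k$ has multiplicity at most $1$ everywhere, and we may take $\Delta=D/2k$. So $(2k+1)K_f-\mu F$ is nef. Now let $\mu$ tend to $\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
The case $p=0$ is clear. By Noether's inequality, we may then assume that $k\ge2$, and that $k\ge3$ if $p\ge3$.

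For $1\le i\le p$, let $E_i$ be the first member of the Harder--Narasimhan filtration of rank at least $i$. Its minimal slope is $\mu_i$. We work on a smooth blowup of $X$ where the image of $f^*E_i\to\omega_f$ is a line bundle $\omega_f(-Z_i)$ for each $i$. Put $Z_{p+1}=0$ and $\mu_{p+1}=0$. Then $Z_1\ge\dots\ge Z_{p+1}$, and the classes $N_i=K_f-Z_i-\mu_iF$ are nef.

Let $N=K_f-\frac{\mu_1}{2k+1}F$ and $\kappa_i=N\cdot N_i\cdot F$. We have $0\le\kappa_1\le\dots\le\kappa_{p+1}=k$. Since $N_{i+1}-N_i-(\mu_i-\mu_{i+1})F$ is effective, Lemma \ref{nef} gives
$$N\cdot N_{i+1}^2-N\cdot N_i^2\ge(\kappa_i+\kappa_{i+1})(\mu_i-\mu_{i+1}).$$
Also $K_f^3=N\cdot K_f^2+\frac k{2k+1}\mu_1\ge N\cdot N_{p+1}^2+\frac25\mu_1$. Therefore
\begin{equation}\label{xiao}
K_f^3\ge\sum_{i=1}^p\Big(\kappa_i+\kappa_{i+1}+\frac25\Big)(\mu_i-\mu_{i+1}).
\end{equation}

For $2\le i\le p$ we have $\kappa_i=K_F\cdot P$, where $P$ is the free part, on a blowup of $F$, of a subsystem of $|K_F|$ of dimension at least $i-1$. A moving curve $C\subset F$ has $K_F\cdot C\ge2$. Indeed, otherwise $C^2$ would be odd and positive, and the index theorem would give $k=1$. So if the system is composed with a pencil, then $\kappa_i\ge2i-2$. If its image is a surface, then $\kappa_i\ge P^2\ge\max(2,2i-4)$ because $F$ is not ruled. In that case also $\kappa_i^2\ge kP^2$, which gives $\kappa_i\ge3$ when $p\ge3$.

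It follows that $\kappa_i+\kappa_{i+1}\ge\max(2i,4i-8)$ for $1\le i\le p$. So the $i$-th coefficient in \eqref{xiao} is at least $\frac{21}{10}i$. We conclude because $\deg E=\sum_ii(\mu_i-\mu_{i+1})$.
\end{proof}

\section{Chern numbers of special fibrations}\label{s2}

\begin{theorem}\label{special}
Let $f\colon X\to B$ be a special fibration. Then $\cc(X)=d\,u+\beta\,v$ for some $d\ge0$, where $u$ and $v$ are given in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\caption{The three special types}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Generators & Relations & $u$ & $v$\\
\hline
$(1,2)$ & $1,1,2,5$ & $10$ & $(4,3,360)$ & $(6,3,70)$\\
$(1,1)$ & $1,2,2,3,3$ & $6,6$ & $(2,1,84)$ & $(6,2,46)$\\
$(2,3)$ & $1,1,1,4$ & $8$ & $(2,1,98)$ & $(12,4,92)$\\
\hline
\end{tabular}
\end{table}

To prove it we need the canonical ring $R=\bigoplus_{m\ge0}H^0(F_0,\omega_{F_0}^m)$ of an arbitrary fiber $F_0$. For Gorenstein stable surfaces these rings are described in \cite{FPR17,An20}. Our fibers need not be stable, so we give the argument, which also goes by restriction to a canonical curve.

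Irregular minimal surfaces of general type have $K^2\ge2p_g$ \cite{De82}, so $q(F)=0$ and $R^1f_*\omega_f=0$. For $m\ge2$ the higher direct images of $\omega_f^m$ vanish. Hence $\RR=\bigoplus_{m\ge0}f_*\omega_f^m$ commutes with base change, and by duality $H^1(F_0,\omega_{F_0}^m)=0$ for all $m\in\Z$. So $R$ is a Gorenstein ring of dimension three. Its Hilbert series $P(t)$ is that of the general fiber, which for the three types is
$$\frac{1+t^5}{(1-t)^2(1-t^2)},\qquad\frac{(1+t^3)^2}{(1-t)(1-t^2)^2},\qquad\frac{1+t^4}{(1-t)^3}.$$

\begin{proposition}\label{ci}
The ring $R$ is a complete intersection, with generators and relations in the degrees shown in Table \ref{tab}.
\end{proposition}

\begin{proof}
It is enough to find a system of parameters of degrees $(1,1,2)$, $(1,2,2)$ and $(1,1,1)$ respectively. The quotient is then Gorenstein with Hilbert series $1+t^5$, $1+2t^3+t^6$ or $1+t^4$. So it is $\C[z]/(z^2)$, or a complete intersection of two quadrics in two variables, and the claim follows.

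We use the following remark. Let $G$ be a component of $F_0$ with $K_X^2\cdot G=1$. A nonzero section of $\omega_X|_G$ cuts out a Cohen--Macaulay curve of degree one, which is therefore integral. Independent sections cut out different curves.

\smallskip
\underline{Type $(1,2)$:} Here $F_0$ is integral, and a basis $x_0,x_1$ of $R_1$ cuts out one reduced point. The Cohen--Macaulay ring $R/(x_0,x_1)$ thus embeds in a polynomial ring in one variable. It is nonzero in degree $2$, and this gives the third parameter.

\smallskip
\underline{Type $(1,1)$:} Again $F_0$ is integral. A generator of $R_1$ cuts out an integral Gorenstein curve $C$ of genus $2$, with $\omega_C=\omega_{F_0}^2|_C$. The two sections of $\omega_C$ generate it, and they lift to $R_2$.

\smallskip
\underline{Type $(2,3)$:} We show that $|\omega_{F_0}|$ is free. Suppose first that $F_0$ is reduced. We claim that a general section cuts out a reduced curve $C$. If $F_0$ is integral, then $C$ has degree $2$, and it is reduced along its moving part by Bertini, so the claim holds. Let $F_0=G_1+G_2$. The sections vanishing on $G_1$ are those of $(K_X-G_1)|_{G_2}$. This bundle has degree at most $0$, so it has at most one section. Thus $R_1$ restricts with rank at least $2$ to $G_1$, and likewise to $G_2$. The claim follows from the remark.

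The curve $C$ is connected. The bundle $L=\omega_{F_0}|_C$ is ample of degree $2$, it satisfies $L^2=\omega_C$, and its two sections lift to $R_1$. Let $C$ be integral. A base point $x$ of $L$ must be smooth, as we see on the normalization. Then $L(-x)$ has degree one and two sections, so $C\simeq\P^1$. This is impossible since $p_a(C)=3$. Let now $C=C_1+C_2$. By adjunction $C_1\cap C_2$ has length $4-2p_a(C_2)$, which is positive and even. So no nonzero section of $L$ vanishes on a component. Hence the sections restrict with rank $2$ to each $C_i$, where $L$ has degree one, and there is no base point.

Finally suppose that $F_0=2G$. We make a base change of degree two, branched at $f(F_0)$ and at a general point, and we normalize. The result is a fibration of type $(2,3)$ with a reduced fiber $F_0'$, which is an \'etale double cover of $G$. By the previous case, the canonical map of $F_0'$ is a double cover of $\P^2$ branched on an octic. The covering involution of $F_0'\to G$ acts on $\P^2$, where it fixes a line pointwise. So it fixes the point of $F_0'$ over any intersection of this line with the octic. This is a contradiction.
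\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Let $\GG=\RR_1\oplus\dots\oplus\RR_5$, and let $\II$ be the kernel of the surjection $\Sym\GG\to\RR$. By Proposition \ref{ci}, the ideal $\II$ is generated by a homogeneous regular sequence, locally on $B$. So $\NN=\II/\GG\II$ is a graded vector bundle on $B$. The locally free $\RR$-module $\II/\II^2$ is filtered by the degrees of its generators, with quotients $\NN_w\otimes\RR(-w)$.

Let $r_w$ and $\delta_w$ be the rank and the degree of the virtual bundle $V_w=\GG_w-\NN_w$. Then $r_w$ is the number of generators minus the number of relations of degree $w$ in Table \ref{tab}. If there are none of either, then $\NN_w\to\GG_w$ is an isomorphism, and $\delta_w=0$.

The $\II$-adic filtration gives $[\Sym\GG]=[\RR]\cdot[\Sym\NN]$ in $K(B)[[t]]$. By Riemann--Roch, for $m\ge1$ we have $\deg\RR_m=(2m-1)\big(\frac{m(m-1)}{12}K_f^3+\chi_f\big)$. Taking degrees, we obtain
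\begin{equation}\label{series}
\frac{t(1+t)}{(1-t)^4}\Big(\chi_f(1-t)^2+\frac{K_f^3}2\,t\Big)=P(t)\sum_w\frac{\delta_wt^w}{1-t^w}.
\end{equation}
This identity determines every $\delta_w$. For the three types it gives respectively
$$\delta_3=\tfrac32K_f^3-2\chi_f,\qquad\delta_4=3K_f^3-6\chi_f,\qquad\delta_2=\tfrac12K_f^3-\chi_f.$$
These numbers vanish, so $(K_f^3,\chi_f)$ equals $(4d,3d)$, $(2d,d)$ and $(2d,d)$ respectively, with $d\ge0$. Substituting in \eqref{series}, we find
\begin{align*}
(\delta_1,\delta_2,\delta_5,\delta_{10})&=d\,(3,2,5,-10)&&\text{for type }(1,2),\\
(\delta_1,\delta_2,\delta_3,\delta_6)&=d\,(1,2,3,-6)&&\text{for type }(1,1),\\
(\delta_1,\delta_4,\delta_8)&=d\,(1,1,-2)&&\text{for type }(2,3).
\end{align*}

The complement of the vertex section in $\Spec_B\RR$ is the $\C^*$-bundle over $X$ associated with $\omega_f$. Its conormal sequence in $\Spec_B\Sym\GG$ gives, in $K(X)$,
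$$\Omega:=\Omega_X^1-f^*\Omega_B^1=-1+\sum_wf^*V_w\otimes\omega_f^{-w}.$$
Numerically, the $w$-th term has Chern character $(r_w+\delta_wF)\exp(-wK_f)$. As $c_1(\Omega)=K_f$, Newton's identities give
$$c_3(\Omega)=\frac16\Big(1-\sum_wr_w(3w^2+2w^3)\Big)K_f^3+K_F^2\sum_w\delta_w\,w(w+1).$$
For the three types this is
$$323\cdot4d-932d=360d,\qquad143\cdot2d-202d=84d,\qquad171\cdot2d-244d=98d.$$
Finally $-e=c_3(\Omega)+2\beta e(F)$, where $e(F)$ is $35$, $23$ and $46$ respectively. Together with \eqref{rel}, this proves the theorem.
\end{proof}

\section{Threefolds of small slope are special fibrations}\label{s3}

In this section $K_X$ is ample.

\begin{theorem}\label{small}
If $\chi\ge100$ and $K_X^3<\frac{21}{10}\chi-36$, then $X$ has a special fibration.
\end{theorem}

In each row of Table \ref{tab}, both $u$ and $v$ satisfy the corresponding equation of Theorem \ref{A}. So Theorem \ref{A} follows from Theorems \ref{special} and \ref{small}.

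For regular threefolds we study the canonical map, as in \cite{Kob92,Ch04}. We need a classical fact on varieties of low degree, which for surfaces goes back to Reid and Xiao.

\begin{lemma}\label{scroll}
Let $Y\subset\P^{N+m-2}$ be a nondegenerate variety of dimension $m\in\{2,3\}$ and degree $\delta$, with $4<\delta<\frac43N-3$. Then a general point of $Y$ lies on exactly one $(m-1)$-plane contained in $Y$.
\end{lemma}

\begin{proof}
Let $m=2$. Let $S$ be the minimal resolution of $Y$, and $H$ the pull-back of a general hyperplane section. By Clifford's theorem $\O_H(H)$ is nonspecial, so $g(H)\le\delta-N+1$. Thus $K_S\cdot H\le\delta-2N<0$, the surface $S$ is ruled, and $(K_S+H)^2\le9+3\delta-4N<0$. Hence $K_S+H$ is negative on an extremal ray. Every $(-1)$-curve has positive degree on $H$, and $H^2>4$. So $S$ is a $\P^1$-bundle whose fibers $\ell$ are lines. A second covering family of lines $\ell'$ would give $4=(H\cdot(\ell+\ell'))^2\ge2\delta$, which is false.

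Let $m=3$, and let $y\in Y$ be general. The lines of $Y$ through $y$ form a closed subset of the plane of tangent directions at $y$. By the case $m=2$, a general line of this plane meets that subset in exactly one point. So its one-dimensional part is a line.
\end{proof}

\begin{proposition}\label{pencil}
Assume that $q(X)=0$, $p_g\ge100$ and $K_X^3\le\frac{21}{10}p_g$. Then there is a fibration $X\to\P^1$ with $K_F^2\le6$.
\end{proposition}

\begin{proof}
Fix a nonzero section $s_0$ of $\omega_X$. We first find a subfield of $\C(X)$, of transcendence degree one, over which the functions $s/s_0$ with $s\in H^0(\omega_X)$ span a space of dimension at most $3$.

Let $\pi\colon X'\to X$ be a principalization of the base ideal of $|K_X|$ which is an isomorphism away from the base locus. Write $\pi^*K_X=M+Z$, with $|M|$ free and $Z$ the fixed part. Every exceptional divisor lies in $Z$. Let $Y$ be the canonical image. If $Y$ is a curve, then we take $\C(Y)$. If $\dim Y\ge2$ and $\deg Y\le K_X^3/2$, then Lemma \ref{scroll} applies. It gives a rational map from $Y$ to a curve whose fibers are lines or planes, and we take the function field of this curve. There are two other cases.

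\smallskip
\underline{$\dim Y=3$ and the canonical map is birational.} Let $C$ be the intersection of two general members of $|M|$. It maps birationally to a nondegenerate curve in $\P^r$, where $r=p_g-3$. By adjunction $2M|_C$ is special, and in particular $M^3\ge2r$. Castelnuovo's lemma gives $h^0(2M|_C)\ge3r$, and Clifford's theorem gives $h^0(2M|_C)\le M^3+1$. So $K_X^3\ge3p_g-10$, against our assumption.

\smallskip
\underline{$\dim Y=2$ and $\deg Y>K_X^3/2$.} Let $X'\to Y'$ be the Stein factorization, with general fiber $C$. We have $K_X^3\ge\pi^*K_X\cdot M^2\ge(\deg Y)(\pi^*K_X\cdot C)$, so $Z\cdot C=\pi^*K_X\cdot C=1$. Thus exactly one component $D$ of $Z$ meets $C$. It has coefficient one in $Z$, and it maps birationally to $Y'$. It is exceptional, since otherwise $2g(C)-2=K_{X'}\cdot C=1$.

Let $W=\pi(D)$, and let $\mathfrak m$ be the maximal ideal of $\O_{X,W}$. Trivialize $\omega_X$ at the generic point of $W$. As $D$ dominates $Y$, every nonzero section $s$ lies in $\mathfrak m$ and vanishes to order exactly one along $D$. The map $s\mapsto(s/s_0)|_D$ is therefore injective, and it factors through a $\C(W)$-linear map $\mathfrak m/\mathfrak m^2\to\C(D)$. Since $p_g>3$, the center $W$ is not a point. So $W$ is a curve, and we take $\C(W)\subset\C(D)=\C(Y')\subset\C(X)$.

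\smallskip
Because $q(X)=0$, the algebraic closure of our subfield in $\C(X)$ defines a linear pencil with irreducible general member $F$. Resolve this pencil, and push the canonical sheaf forward to $\P^1$. Its global sections generate a bundle of rank at most $3$, which thus has a summand $\O(a)$ with $a\ge p_g/3-1$. So $K_X-aF$ is effective, and $K_X^2\cdot F\le K_X^3/a<7$.

By the index theorem, $K_X^3\,(K_X\cdot F^2)\le(K_X^2\cdot F)^2\le36$. But $K_X^3\ge\deg Y\ge p_g-3>36$. Hence $K_X\cdot F^2=0$, and two general members of the pencil are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Minimal threefolds of general type of Albanese dimension at least two satisfy $K_X^3\ge4\chi$; see \cite{Zh15} and the proof of \cite[Thm.~8.1]{HZ21}. So if $q(X)>0$, then the Albanese map gives a fibration with $\beta\ge0$. If it is not special, then $6K_F^2\ge3\chi(\O_F)$ by Noether's inequality. Theorem \ref{slope} and \eqref{rel} then give $K_X^3\ge\frac{21}{10}\chi$, a contradiction.

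If $q(X)=0$, then $p_g>\chi$, and Proposition \ref{pencil} gives a fibration with $\beta=-1$ and $K_F^2\le6$. If it is not special, then $K_X^3\ge\frac{21}{10}\chi_f-36\ge\frac{21}{10}\chi-36$, again a contradiction.
\end{proof}

\section{Theorems on the limit set}\label{s4}

\subsection{The limit set is disconnected}

The endpoints of $\Sigma_i$ are the ratios of the vectors $u$ and $v$ in the $i$-th row of Table \ref{tab}.

\begin{theorem}\label{disc}
The set $\L$ contains $\Sigma_1\cup\Sigma_2\cup\Sigma_3$, and it has no other point with $s<21/10$. The segment $\Sigma_1$ is a proper open and closed subset of $\L$.
\end{theorem}

\begin{lemma}\label{exist}
For each special type there is a fibration over $\P^1$ with $d>0$.
\end{lemma}

\begin{proof}
We give weight $1$ to $x,x_0,x_1$, and the remaining weights in Table \ref{tab} to the other variables. For the three types, consider
\begin{gather*}
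z^2=y^5+x_0^{10}+\alpha_1x^{10},\\
z_1^2=y_1^3+y_2^3+\alpha_1x^6,\qquad z_2^2=y_1^3-y_2^3+\alpha_2x^6,\\
z^2=x_0^8+x_1^8+\alpha_1x^8.
\end{gather*}
Here $x$ takes values in $\O_{\P^1}(-1)$, the other variables are scalars, and the $\alpha_j$ are general forms on $\P^1$ of degree $10$, $6$ and $8$ respectively. The solutions off the zero section form a smooth variety. Along $x=0$ this is immediate, and on $x\ne0$ it follows from Bertini's theorem. The group $\C^*$ acts freely on it, and we let $X\to\P^1$ be the quotient. By adjunction $\omega_X$ restricts to $\O(1)$ on the fibers, so we have a fibration of the required type.

Each fiber is smooth along the ample curve $x=0$, so its singularities are isolated. The fibers over the zeros of $\alpha_1$ are singular. Thus $2e(F)-e(X)$ is a nonempty sum of Milnor numbers, and $d>0$ by Theorem \ref{special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
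We use base change as in \cite{So84,Hu89}. For $n\ge2$ and $\beta\ge1$, pull back a fibration from Lemma \ref{exist} by a cover of $\P^1$ of degree $n$ and genus $\beta+1$, branched at general points. The total space is smooth. Its canonical class $K_f+2\beta F$ is ample, because $K_f$ is nef and $f$-ample. Its triple is $nd\,u+\beta\,v$. Since $\beta/n$ is an arbitrary positive rational number, we get $\Sigma_i\subset\L$.

Conversely, let $\rho(X_n)$ tend to a point with $s<21/10$, where $\chi(\omega_{X_n})\to\infty$. By Theorems \ref{small} and \ref{special}, along a subsequence we have $\cc(X_n)=d_nu+\beta_nv$ for one row of Table \ref{tab}, with $d_n\ge0$ and $\beta_n\ge-1$. So the limit lies on the corresponding segment.

Finally, $\Sigma_1$ is contained in $s\le2$, and it is disjoint from the compact set $\Sigma_2\cup\Sigma_3$. So it is open and closed in $\L$.
\end{proof}

\subsection{Covers of ball quotients fill an open set}

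\begin{theorem}\label{solid}
There is an open set $U\subset\R^2$, with $(64,4)$ in its closure, which has the following property. Given a compact set $T\subset U$, every $(k,\chi,l)\in\Lambda$ with $(k/\chi,l/\chi)\in T$ and $\chi$ large enough equals $\cc(X)$ for a smooth projective threefold $X$ with $K_X$ ample.
\end{theorem}

We combine the covering trick of Pardini \cite{Pa05} with Persson's idea \cite{Pe81} of adjusting invariants by imposing singular points.

There are torsion-free cocompact arithmetic lattices in $\mathrm{PU}(3,1)$ with $b_1>0$ \cite{Ka77}. The quotient of the ball by such a lattice has a finite \'etale cover whose Albanese map is an immersion; see \cite{Ey18} and \cite[Thm.~24]{LP24}. Let $A$ be the Albanese variety of that cover, let $g=\dim A$, and let $a\colon Y\to A$ be the normalization of the image. The local branches of the image are smooth, so $Y$ is smooth and the ball quotient is \'etale over it. Thus $K_Y$ is ample, $\rho(Y)=(64,4)$, and $a$ is surjective on fundamental groups. We fix $y\in Y$ such that the scheme $a^{-1}(a(y))$ is the reduced point $y$, and a symmetric very ample bundle $\Theta$ on $A$.

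\begin{lemma}\label{gg}
Let $W$ be a subset of a fiber of the multiplication map $[n]\colon A\to A$. Then $I_W\otimes[n]^*\Theta^{2g+1}$ is globally generated.
\end{lemma}

\begin{proof}
Let $H=[n]^*\Theta$, and let $E$ be the exceptional divisor of the blowup of $W$. The whole fiber is cut out by sections of $H$, so $H-E$ is nef. For $j>g$ the divisor $jH-gE$ is then nef and big. The canonical class of the blowup is $(g-1)E$, so Kawamata--Viehweg vanishing gives $H^i(A,I_W\otimes H^j)=0$ for $i>0$. Hence $I_W\otimes H^{2g+1}$ is $0$-regular with respect to $H$, and we apply \cite[Thm.~1.8.5]{La04}.
\end{proof}

Let $Y_r\to Y$ be the connected \'etale cover induced by $[r]$, and let $L_r$ be the pull-back of $\Theta^{2g+1}$ by the induced map $Y_r\to A$. Let $\cc_r$ be the triple of a general hypersurface of degree $8$ in the total space of $L_r$. It is a cover of $Y_r$ of degree $8$, with total Chern class $c(Y_r)(1+L_r)/(1+8L_r)$. Numerically, $L_r$ is the pull-back of $(2g+1)a^*\Theta/r^2$. Therefore
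\begin{equation}\label{ball}
r^{-2g}\,\cc_r\to8\,\cc(Y)\qquad\text{as }r\to\infty.
\end{equation}
We also define
$$w_m=\Big(m(m-3)^3,\ \binom m4,\ m(m^3-3m^2+2m+2)\Big).$$

\begin{proposition}\label{points}
Let $n\ge1$, and let $n_4,\dots,n_7\ge0$ be integers with sum at most $n^{2g}$. Then $n^{2g}\cc_r-\sum_mn_mw_m=\cc(X)$ for some smooth $X$ with $K_X$ ample.
\end{proposition}

\begin{proof}
Let $L$ be the pull-back of $L_r$ to $Y_{rn}$. Let $Q=\P(\O\oplus L)$ be the completion of its total space, and let $\xi$ be the class of the zero section. It is free and big, and it is trivial on the section at infinity.

Choose $z\in A$ with $rz=a(y)$. The set $[n]^{-1}(z)$ gives $n^{2g}$ points of $Y_{rn}$ over $y$, each of which is a full fiber of $Y_{rn}\to A$. We view them in the zero section. We choose distinct points $x_j$ among them and multiplicities $m_j\in\{4,5,6,7\}$, so that $m$ is used $n_m$ times. Blow up these points in $Q$, with exceptional divisors $E_j$. By Lemma \ref{gg}, the divisor $D_i=\xi-\sum_{m_j\ge i}E_j$ is free for each $i$. Let $X$ be a general member of
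$$\Big|8\xi-\sum_jm_jE_j\Big|=|\xi+D_1+\dots+D_7|.$$
It is smooth and connected, and it misses the section at infinity. By adjunction, $K_X$ is the restriction of $K_{Y_{rn}}+3\xi+D_4+\dots+D_7$. The curves of $X$ contracted in $Y_{rn}$ lie in the $E_j$, where $D_4$ is ample. So $K_X$ is ample.

Without blowups, the triple would be $n^{2g}\cc_r$. The blowup of a point of multiplicity $m$ changes the class of $X$ by $-mE$, and it multiplies the total Chern class by
$$\frac{(1+E)(1-E)^4}{1-mE}=1+(m-3)E+(m^2-3m+2)E^2+(m^3-3m^2+2m+2)E^3+\cdots.$$
Since $E^4=-1$, and $E$ is orthogonal to the classes of positive degree coming from $Q$, the triple drops by $w_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solid}]
We have
$$w_4=(4,1,104),\ \ w_5=(40,5,310),\ \ w_6=(162,15,732),\ \ w_7=(448,35,1484).$$
These vectors generate $\Lambda$. Indeed, clearing the middle entry with $w_4$ and dividing by $2$ leaves $(10,-105)$, $(51,-414)$ and $(154,-1078)$. Their $2\times2$ minors are $1215$, $5390$ and $8778$, which have no common factor. In particular
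$$O_r=\Big\{\cc_r-\sum_m\epsilon_mw_m\ :\ \epsilon_m>0,\ \sum_m\epsilon_m<1\Big\}$$
is open in $\R^3$. Its middle coordinate is nonnegative by Proposition \ref{points}, and hence positive. Let $U_r\subset\R^2$ be the open set of its ratios, and let $U=\bigcup_rU_r$. By \eqref{ball}, the closure of $U$ contains $(64,4)$.

By compactness, it is enough to prove the property near the ratio of one point $P_0=\cc_r-\sum\epsilon_mw_m$ of $O_r$. Let $P\in\Lambda$ be of the form $\lambda P'$, with $P'$ close to $P_0$ and $\lambda$ large. Put $n=\lfloor\lambda^{1/2g}\rfloor$. Then $n^{-2g}P$ is close to $P_0$, so
$$n^{2g}\cc_r-P=\sum_mx_mw_m$$
for some real numbers $x_m$ with $n^{-2g}x_m$ close to $\epsilon_m$. The vector $\sum(x_m-\lfloor x_m\rfloor)w_m$ lies in a fixed finite subset of $\Lambda$. So it is an integral combination of the $w_m$ with bounded coefficients, and we may replace the $x_m$ by integers $n_m=x_m+O(1)$. For $\lambda$ large these are positive, with sum less than $n^{2g}$. Then $P=\cc(X)$ by Proposition \ref{points}.
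\end{proof}

Every rational point of $U$ is the ratio of arbitrarily large admissible triples. So Theorems \ref{disc} and \ref{solid} imply Theorem \ref{B}.

\begin{thebibliography}{CHPZ24}

\bibitem[An20]{An20} B. Anthes, \emph{Gorenstein stable surfaces with $K_X^2=2$ and $\chi(\O_X)=4$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21(2020).

\bibitem[Ca04]{Ca04} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54(2004), 499--630.

\bibitem[CL01]{CL01} M.-C. Chang, A. F. Lopez, \emph{A linear bound on the Euler number of threefolds of Calabi--Yau and of general type}, Manuscripta Math. 105(2001), 47--67.

\bibitem[Ch04]{Ch04} M. Chen, \emph{Minimal threefolds of small slope and the Noether inequality for canonically polarized threefolds}, Math. Res. Lett. 11(2004), 833--852.

\bibitem[CHPZ24]{CHPZ24} S. Coughlan, Y. Hu, R. Pignatelli, T. Zhang, \emph{Moduli spaces of threefolds on the Noether line}, arXiv:2409.17847.

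\bibitem[CP23]{CP23} S. Coughlan, R. Pignatelli, \emph{Simple fibrations in $(1,2)$-surfaces}, Forum Math. Sigma 11(2023).

\bibitem[De82]{De82} O. Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France 110(1982), 319--346.

\bibitem[Ey18]{Ey18} P. Eyssidieux, \emph{Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, arXiv:1805.00767.

\bibitem[FPR17]{FPR17} M. Franciosi, R. Pardini, S. Rollenske, \emph{Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$}, Math. Nachr. 290(2017), 794--814.

\bibitem[Fu17]{Fu17} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. 74(2017), 73--118.

\bibitem[HZ21]{HZ21} Y. Hu, T. Zhang, \emph{Fibered varieties over curves with low slope and sharp bounds in dimension three}, J. Algebraic Geom. 30(2021), 57--95; arXiv:1803.03884.

\bibitem[Hu89]{Hu89} B. Hunt, \emph{Complex manifold geography in dimension 2 and 3}, J. Differential Geom. 30(1989), 51--153.

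\bibitem[Ka77]{Ka77} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32(1977), 235--248.

\bibitem[Kob92]{Kob92} M. Kobayashi, \emph{On Noether's inequality for threefolds}, J. Math. Soc. Japan 44(1992), 145--156.

\bibitem[Ko86]{Ko86} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123(1986), 11--42, and 124(1986), 171--202.

\bibitem[La04]{La04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer-Verlag, Berlin, 2004.

\bibitem[Liu97]{Liu97} X. Liu, \emph{On the geography of threefolds}, Tohoku Math. J. 49(1997), 59--71.

\bibitem[LP24]{LP24} C. Llosa Isenrich, P. Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. 235(2024); arXiv:2204.05788 (we follow the arXiv numbering).

\bibitem[Oh92]{Oh92} K. Ohno, \emph{Some inequalities for minimal fibrations of surfaces of general type over curves}, J. Math. Soc. Japan 44(1992), 643--666.

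\bibitem[Pa05]{Pa05} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159(2005), 669--672.

\bibitem[Pe81]{Pe81} U. Persson, \emph{Chern invariants of surfaces of general type}, Compositio Math. 43(1981), 3--58.

\bibitem[SXZ14]{SXZ14} M. Sheng, J. Xu, M. Zhang, \emph{On the Chern number inequalities satisfied by all smooth complete intersection threefolds with ample canonical class}, arXiv:1409.4006.

\bibitem[So84]{So84} A. J. Sommese, \emph{On the density of ratios of Chern numbers of algebraic surfaces}, Math. Ann. 268(1984), 207--221.

\bibitem[To23]{To23} Y. Torres-Nova, \emph{On the geography of $3$-folds via asymptotic behavior of invariants}, arXiv:2307.10516.

\bibitem[Xi87]{Xi87} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276(1987), 449--466.

\bibitem[Ya77]{Ya77} S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. 74(1977), 1798--1799.

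\bibitem[Zh15]{Zh15} T. Zhang, \emph{Geography of irregular Gorenstein 3-folds}, Canad. J. Math. 67(2015), 696--720.

\end{thebibliography}
\end{document}
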